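# A short proof of instability in high-dimensional Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounemoura constructed Gevrey and analytic perturbations of a quasi-convex integrable Hamiltonian with $n$ degrees of freedom, of size roughly $\varepsilon_n=(n\ln n)^{-2n}$, having an orbit that drifts a distance $1$ in time $\varepsilon_n^{-O(n)}$. We prove both theorems with one explicit entire potential and one explicit initial condition. The proof uses only calculus and Cauchy's inequalities. It also removes a dimension-dependent constant from the analytic theorem.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Give $\mathbb R^n$ the supremum norm, and let $B_R$ be the open ball of radius $R>1$ about the origin. We study Hamiltonians $h+f$ on $\mathbb T^n\times B_R$, where
$$h(I)=\tfrac12(I_1^2+\dots+I_{n-1}^2)+I_n .$$
The analytic norm $|f|_\rho$ is the supremum of $|f|$ on the complex $\rho$-neighbourhood of $\mathbb T^n\times B_R$. For $\alpha>1$ and $L>0$, the Gevrey norm is
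$$|f|_{\alpha,L}=\sum_{l\in\mathbb N^{2n}}L^{\alpha|l|}\,(l!)^{-\alpha}\,|\partial^lf|_{C^0(\mathbb T^n\times\overline B_R)},\qquad |l|=l_1+\dots+l_{2n}.$$

### Previous results

Bourgain and Kaloshin [BK] found perturbations of size about $e^{-n}$ with a drift time linear in the inverse size. Bounemoura treated much smaller perturbations.

**Theorem A** ([B, Theorems 2.1 and 2.3]). *Consider either of the following cases.*

* *Gevrey: $|\cdot|_*=|\cdot|_{\alpha,L}$ for given $\alpha>1$ and $L>0$, and $\nu=2$.*
* *Analytic: $|\cdot|_*=|\cdot|_\rho$ for a suitable $\rho>0$ independent of $n$, and $\nu=3$.*

*There are constants $C,\gamma,n_0$ such that, for every $n\ge n_0$, there is a perturbation $f_n$ whose norm $\varepsilon_n=|f_n|_*$ satisfies*
$$e^{-2(n-\nu)\ln(4n\ln 2n)}\le\varepsilon_n\le c\,e^{-2(n-\nu)\ln(n\ln 2n)},$$
*and an orbit of $h+f_n$ with*
$$|I(\tau_n)-I(0)|\ge1,\qquad \tau_n\le C(c/\varepsilon_n)^{\gamma n}.$$
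*The constant $c$ is independent of $n$ in the Gevrey case. It may depend on $n$ in the analytic case.*

The Gevrey proof in [B] follows the construction of Herman, Marco and Sauzin [MS]. It uses a coupling lemma for maps, uniform Gevrey estimates for the time function of a pendulum, Gevrey composition estimates, a suspension theorem and the prime number theorem.

The analytic proof needs two deeper results. One is the drifting orbit of Lochak and Marco [LM], obtained from a Sternberg-type conjugacy and Easton's windows. The other is the analytic suspension theorem of Kuksin and Pöschel [KP], which is the source of the dependence of $c$ on $n$.

I know of no simpler proof in the literature. The later version of the construction of [MS] in [BF] still needs bump functions. For fixed $n$ and $\varepsilon\to0$, analytic examples with drift time $\exp(C\varepsilon^{-a})$ are known for $a=1/(2(n-3))$ [LM]. Variational methods give $a=1/(2(n-2))$ (Bessi for $n=3,4$, and Zhang [Z] for $n\ge5$), and this exponent is optimal [ZZ].

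### What is new

From now on $\rho=1/200$. We prove the following from scratch.

**Theorem 1.** *Let $n\ge4$ and $p\ge100$ be integers. The real entire function $f$ defined in (7) below depends only on the angles and satisfies*
$$|f|_\rho\le p^{-2(n-3)}.$$
*The Hamiltonian $h+f$ has an orbit such that, for some $0<\tau\le16^{(n-3)p}$,*
$$|I(\tau)-I(0)|\ge1,\qquad |I(t)|\le1\quad(0\le t\le\tau).$$

**Corollary 2.** *Both cases of Theorem A hold with $c=C=1$ and $n_0=4$, and with $f_n$ entire and independent of the actions. The exponent $\gamma$ is absolute in the analytic case and depends only on $\alpha,L$ in the Gevrey case.*

The underlying mechanism is Herman's synchronized diffusion [MS]. A free particle receives a small kick once every $q$ units of time, always at the same position. Rotators and a pendulum select the times of the kicks. The use of a trigonometric kernel with double zeros also comes from [MS].

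We make two changes.

1. We work directly with the flow, and use Gaussians for the kicks and the cut-offs. The potential is then entire and no suspension is needed. The price is an error of size $q^{-10}$ in the equations of motion.
2. We replace the pendulum by an explicitly solvable one whose speed never falls below $q^{-2}$. Errors are then amplified only by a fixed power of $q$, and can simply be integrated. The usual pendulum orbit lies exponentially close to a separatrix, so this argument is not available for it.

None of the tools listed after Theorem A is needed.

## 2. The potential

Write $\|y\|=\operatorname{dist}(y,\mathbb Z)$, and set
$$d=n-3,\qquad N=p^d,\qquad M=3^{pd},\qquad q=MN,\qquad m=1000\ln q,\qquad \delta=q^{-11}.$$
Since $p\ge100$, we have $9p^3\le3^p\le4^p/p$ and $\ln q\ge100$. Hence
$$N\ge100,\qquad e^{pd}\le q\le4^{pd},\qquad q\ge9N^4,\qquad 4\sqrt m\le q^{1/6}.\tag{1}$$
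We name the angles $\theta=(x,y,\varphi,t)\in\mathbb T\times\mathbb T\times\mathbb T^d\times\mathbb T$. The last angle has speed $1$, and we identify it with time.

**Pulses.** The Gaussian $g(t)=\sqrt m\,e^{-\pi mt^2}$ has integral $1$. For a positive integer $a$, put
$$G_a(t)=\sum_{k\in a\mathbb Z}g(t-k).$$
Since $1000\pi/256>12$, for every real $t$ we have
$$\sum_{k\in\mathbb Z,\ |t-k|\ge1/16}g(t-k)\le2\sqrt m\sum_{j\ge0}e^{-\pi m(j+1/16)^2}\le4\sqrt m\,e^{-\pi m/256}\le\delta.\tag{2}$$
In particular, $0\le G_q\le G_N\le G_1\le2\sqrt m\le q$ on $\mathbb R$.

**Cut-offs.** Put
$$b(y)=\int_{-1/4}^{1/4}G_1(y+u)\,du,\qquad U(x)=\int_0^x\bigl(4b(u)-2\bigr)\,du .$$
Then $b(y)+b(y+\frac12)=1$ and $b'(y)=G_1(y+\frac14)-G_1(y-\frac14)$. Thus $b$ has mean $\frac12$, and both $b$ and $U$ are entire and $1$-periodic. On $\mathbb R$,
$$0\le b\le1,\qquad |b'|\le q,\qquad |U'|\le2,\qquad |U|\le1 .$$
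By (2) and the same two identities,
$$\begin{aligned}\|y\|\ge\tfrac5{16}&\ \Longrightarrow\ b(y)\le\delta\ \text{ and }\ |b'(y)|\le\delta,\\ \|y\|\le\tfrac3{16}&\ \Longrightarrow\ 1-b(y)\le\delta\ \text{ and }\ |b'(y)|\le\delta.\end{aligned}\tag{3}$$

**A clock of period $N$.** Let $\omega=(p^{-1},p^{-2},\dots,p^{-d})$, and put
$$K(\varphi)=\prod_{j=1}^d\Bigl(\frac{\sin\pi p\varphi_j}{p\sin\pi\varphi_j}\Bigr)^2,\qquad P(\varphi,t)=\sum_{k\in\mathbb Z}g(t-k)\,K\bigl(\varphi-(t-k)\omega\bigr).$$
The $j$-th factor of $K$ equals $p^{-2}\sum_{0\le k,l<p}e^{2\pi i(k-l)\varphi_j}$. So $P$ is entire and $1$-periodic in each variable, and $0\le K\le1$ on $\mathbb R^d$.

Let $k$ be an integer. If $N\mid k$, then $K(k\omega)=1$. Otherwise, take the least $j\le d$ with $p^j\nmid k$. Then $k\omega_j\in p^{-1}\mathbb Z\setminus\mathbb Z$, so $K(k\omega)=0$. In both cases $K$ has an extremum at $k\omega$, so its gradient vanishes there. Therefore
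$$P(t\omega,t)=G_N(t),\qquad \partial_\varphi P(t\omega,t)=0\qquad(t\in\mathbb R).\tag{4}$$

**A pendulum of period $q$.** Put
$$v(y)=N^{-1}\bigl(\cos^2\pi y+M^{-2}\sin^2\pi y\bigr).$$
Let $\pi Y(s)$ be the continuous argument of $\cos(\pi s/q)+iM\sin(\pi s/q)$, with $Y(0)=0$. On $\mathbb R$ we have
$$Y'(s)=\frac{N^{-1}}{\cos^2(\pi s/q)+M^2\sin^2(\pi s/q)}=v(Y(s)),\qquad q^{-2}\le v\le N^{-1}.\tag{5}$$
In particular, $Y$ is a diffeomorphism of $\mathbb R$.

If $r=\operatorname{dist}(s,q\mathbb Z)$, then $\tan(\pi\|Y(s)\|)=M\tan(\pi r/q)\in[0,\infty]$. This is at most $2\pi/N$ when $r\le1$. It is at least $\pi(N-1)/N>\tan(\pi/3)$ when $r\ge N-1$. Hence
$$\begin{aligned}\operatorname{dist}(s,q\mathbb Z)\le1&\ \Longrightarrow\ \|Y(s)\|\le\tfrac3{16},\\ \operatorname{dist}(s,q\mathbb Z)\ge N-1&\ \Longrightarrow\ \|Y(s)\|\ge\tfrac5{16}.\end{aligned}\tag{6}$$

**The perturbation** is
$$\boxed{\,f(x,y,\varphi,t)=-\tfrac12v(y)^2-q^{-1}\,U(x)\,b(y)\,P(\varphi,t).\,}\tag{7}$$
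The clock $P$ emits a pulse at each multiple of $N$. The factor $b(y)$ will suppress all pulses except those at multiples of $q$. Each remaining pulse will increase $\dot x$ by almost exactly $2/q$.

## 3. Proof of Theorem 1

### Step 1. The size of $f$

Let all variables have imaginary part at most $\rho$ in absolute value, and put $A=q^{1/12}$. Since $e^{\pi m\rho^2}=q^{\pi/40}\le A$, we have $|g(z)|\le A\,g(\operatorname{Re}z)$. Hence
$$|b|\le A,\qquad |U|\le1+\rho(4A+2)\le2A.$$
In the sum defining $P$, each argument of $K$ has imaginary part at most $2\rho$ in absolute value. There $|K|\le e^{4\pi\rho pd}\le A$ by (1), so $|P|\le2\sqrt m\,A^2$. Finally, $|v|\le N^{-1}\cosh2\pi\rho\le1.1\,N^{-1}$. Using (1) again,
$$|f|_\rho\le\tfrac23N^{-2}+4\sqrt m\,A^4q^{-1}\le\tfrac23N^{-2}+q^{-1/2}\le N^{-2}.$$

### Step 2. The orbit and its model

Hamilton's equations are
$$I_j=\dot\theta_j,\quad \ddot\theta_j=-\partial_{\theta_j}f\quad(j<n),\qquad \dot\theta_n=1,\quad \dot I_n=-\partial_{\theta_n}f.$$
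Their solutions in $\mathbb T^n\times\mathbb R^n$ exist for all time, because $\nabla f$ is bounded. We take
$$\theta(0)=0,\qquad I(0)=(0,\,N^{-1},\,\omega,\,0),$$
and lift $x$ and $y$ to $\mathbb R$. By (4) and uniqueness, $\varphi(t)=t\omega$ exactly, and
$$\ddot x=q^{-1}U'(x)\,b(y)\,G_N(t),\qquad \ddot y=v(y)v'(y)+q^{-1}U(x)\,b'(y)\,G_N(t).\tag{8}$$

We compare $x$ with the function $X$ defined by
$$\ddot X=2q^{-1}G_q(t),\qquad X(0)=\dot X(0)=0 .$$
The second derivative of $w=X-t^2/q^2$ is even, $q$-periodic and of mean zero. So $\dot w$ is odd and $q$-periodic, and therefore $w$ is $q$-periodic. It follows that $X(jq)=j^2$ and $\dot X(jq)=2j/q$ for all $j\in\mathbb Z$. In particular, $\dot X$ increases from $0$ to $2$ on $[0,q^2]$, and
$$t\in[0,q^2],\quad\operatorname{dist}(t,q\mathbb Z)\le\tfrac1{16}\quad\Longrightarrow\quad\|X(t)\|\le\tfrac18.\tag{9}$$

We compare $y$ with $Y$ by writing $y(t)=Y(s(t))$. Then $\dot y=v(y)\dot s$, with $s(0)=0$ and $\dot s(0)=1$.

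### Step 3. The orbit follows the model

**Claim.** *The function $D=\max\bigl(|\dot x-\dot X|,\,|\dot s-1|\bigr)$ is at most $q^{-4}$ on $[0,q^2]$.*

The function $D$ is continuous and $D(0)=0$. So it suffices to assume $D\le q^{-3}$ on an interval $[0,T]\subset[0,q^2]$, and to deduce $D\le q^{-4}$ there. On such an interval,
$$|x-X|\le q^{-1},\qquad |s-t|\le q^{-1},\qquad \dot s>0,\qquad 0<\dot y\le2/N.$$
By (8), the errors in the two equations are
$$\begin{aligned}e_1&=\ddot x-\ddot X=q^{-1}\bigl(U'(x)b(y)G_N(t)-2G_q(t)\bigr),\\ e_2&=\ddot y-v(y)v'(y)=q^{-1}U(x)b'(y)G_N(t).\end{aligned}$$
Each $t\in[0,T]$ falls into one of three cases.

* **No pulse:** $\operatorname{dist}(t,N\mathbb Z)\ge\frac1{16}$. Then $G_q(t)\le G_N(t)\le\delta$ by (2).

* **A suppressed pulse:** $|t-k|<\frac1{16}$ with $k\in N\mathbb Z\setminus q\mathbb Z$. Since $N\mid q$, we have $\operatorname{dist}(s,q\mathbb Z)\ge N-1$. By (6) and (3), $b(y)\le\delta$ and $|b'(y)|\le\delta$. Also $G_q(t)\le\delta$ by (2).

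* **A kick:** $|t-k|<\frac1{16}$ with $k\in q\mathbb Z$. Then $\|y\|\le\frac3{16}$ by (6), and $\|x\|\le\frac3{16}$ by (9). By (3), $|U'(x)b(y)-2|\le6\delta$ and $|b'(y)|\le\delta$. Also $0\le G_N(t)-G_q(t)\le\delta$ by (2).

Recall that $G_N,|b'|\le q$, that $b,|U|\le1$, and that $|U'|\le2$. In every case we therefore get
$$|e_1|,\ |e_2|\le8\delta\le q^{-10}.$$

Integrating $e_1$ gives $|\dot x-\dot X|\le q^{-8}$. For the pendulum, consider
$$E=\dot y^2-v(y)^2=v(y)^2(\dot s^2-1).$$
We have $E(0)=0$ and $|\dot E|=|2\dot y\,e_2|\le q^{-10}$, so $|E|\le q^{-8}$. Since $\dot s>0$, and $v\ge q^{-2}$ by (5),
$$|\dot s-1|\le|\dot s^2-1|\le q^4|E|\le q^{-4}.$$
This proves the claim.

### Step 4. Conclusion

We have $I_1(0)=0$ and $I_1(q^2)=\dot x(q^2)\ge2-q^{-4}$. Let $\tau$ be the first positive time at which $|I_1|=1$. Then $|I(\tau)-I(0)|\ge1$, and $\tau\le q^2\le16^{pd}$ by (1).

On $[0,\tau]$ we have $|I_1|\le1$, $|I_2|\le2/N$ and $(I_3,\dots,I_{n-1})=\omega$. Conservation of $h+f$ gives $|I_n|\le\frac12+4N^{-2}<1$. Hence $|I|\le1$ on $[0,\tau]$. $\qquad\blacksquare$

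## 4. Proof of Corollary 2

For a function of the angles alone, Cauchy's inequalities $|\partial^lf|\le l!\,\rho^{-|l|}|f|_\rho$ give
$$|f|_{\alpha,L}\le\kappa^n|f|_\rho,\qquad \kappa=\sum_{j\ge0}(L^\alpha/\rho)^j\,(j!)^{1-\alpha}.$$
Here $1\le\kappa<\infty$, because $\alpha>1$. In the analytic case put $\kappa=1$.

Given $0<\varepsilon\le1$, apply Theorem 1 with $p=\lceil100\,\kappa^2\varepsilon^{-1/(2d)}\rceil$. Since $n\le4d$,
$$|f|_*\le\kappa^np^{-2d}\le\varepsilon.$$
Adding a real constant to $f$ does not change the flow, and the norm is a continuous, unbounded function of that constant. So we may arrange that $|f|_*=\varepsilon$ exactly. The orbit stays in $\mathbb T^n\times B_R$ up to time $\tau$, for every $R>1$. As $101\ln16<300$,
$$\tau\le\exp\Bigl(300\,\kappa^2\,(n-3)\,\varepsilon^{-\frac1{2(n-3)}}\Bigr).\tag{10}$$

Now put $\Lambda=4n\ln2n$ and take $\varepsilon=\varepsilon_n=\Lambda^{-2(n-\nu)}$. This is the lower endpoint of the range in Theorem A, so both bounds on $\varepsilon_n$ hold with $c=1$.

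Since $n\le4^d$, we have $\Lambda\le4n^2\le64^d$. Together with $d\le n-\nu\le d+1$, this gives
$$\varepsilon_n^{-1/(2d)}\le\Lambda^{1+1/d}\le256\,n\ln2n,\qquad \ln(1/\varepsilon_n)\ge2d\ln2n .$$
Substituting in (10), we obtain $\tau\le\varepsilon_n^{-\gamma n}$ with $\gamma=38400\,\kappa^2$. $\qquad\blacksquare$

## 5. Scope

Estimate (10) holds for all $n\ge4$ and all $\varepsilon\in(0,1]$. With $\kappa=1$, it also gives an elementary proof of the drift-time bound of Lochak and Marco [LM], with explicit dependence on the dimension. It does not reach the sharper fixed-dimension exponents of [Z] in the analytic class or of [MS] in the Gevrey class.

We follow the orbit only for a finite time, which is what Theorem A asserts. A separate remark in [B] notes that the orbits constructed there are unbounded when continued outside $B_R$. We make no such claim for ours.
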